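\documentclass[aps,pre,amsmath,amssymb,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\begin{document}

\title{Absence of critical hysteresis on every graph of coordination number at most three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the zero-temperature random field Ising model (RFIM), driven from saturation, on an arbitrary graph in which no site has more than three neighbors. Exact solutions on trees and strips, and simulations on the honeycomb lattice and on generalized Petersen graphs $GP(N,k)$, have suggested that such systems have no critical point. We prove this for all such graphs and every strength $\sigma>0$ of Gaussian disorder. The avalanche size distribution has an exponential tail and the susceptibility is bounded, with constants that do not depend on the graph. On a connected graph of $M$ sites the largest magnetization jump is of order $(\ln M)/M$. Every limiting magnetization curve is real analytic. The proofs rest on an exact expansion in local weights that remains valid in the presence of loops. We also show that the curve of $GP(N,k)$ differs from that of the Bethe lattice at every finite $\sigma$.
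\end{abstract}

\maketitle

\section{Introduction}

The driven zero-temperature RFIM is a standard model of hysteresis and Barkhausen noise \cite{sethna93,sethna01}, and its one-dimensional version has been realized in artificial spin ice \cite{bingham}. On many lattices its magnetization curve has a macroscopic jump at weak disorder, which disappears at a critical point. A long-standing question is which properties of the lattice allow this.

Much of the evidence points to the coordination number $z$. On the Bethe lattice a jump occurs for $z\ge4$ but not for $z=3$ \cite{dss}. There the avalanche distribution is known \cite{ssd} and can be understood through a branching process \cite{handford}. Mixed and diluted Bethe lattices have also been solved \cite{mixed,criteria,jump}. A transfer matrix argument excludes jumps on strips of fixed width \cite{ladder}. Beyond trees and strips the evidence is numerical. No jump was found on $z=3$ lattices in two and three dimensions \cite{sds}, nor any critical behavior on honeycomb lattices of up to $32768^2$ spins \cite{mijatovic}. Shukla and Thongjaomayum proposed that a lower critical coordination number governs critical hysteresis, while cautioning that Bethe lattices and finite simulations could both be misleading \cite{criteria}. Recently Daimari, Borah and Thongjaomayum tested the idea on $GP(N,k)$, whose wiring can be changed at fixed $z=3$ \cite{dbt}. Their simulations show smooth curves, a largest jump that shrinks with size, and avalanches without a power law. They also report exact agreement with the Bethe solution at large $\sigma$.

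Here we prove that criticality is absent on every graph with $z\le3$, whatever its dimension, loop structure or expansion properties. This covers $GP(N,k)$ with $k$ depending on $N$ in any way, the honeycomb lattice, three-coordinated lattices in any dimension, and all their dilutions. By Ref.~\cite{dss}, the number three cannot be replaced by four. We also prove that the agreement between $GP(N,k)$ and the Bethe lattice is only approximate, and we treat the directed graphs of Ref.~\cite{dbt}.

\section{The Model}

Let $G$ be a finite simple graph with $M$ sites and coordination numbers $1\le z_i\le3$. (Isolated sites are trivial and are left out.) The spins $S_i=\pm1$ have energy
\begin{equation}
H=-J\sum_{\langle i,j\rangle}S_iS_j-\sum_i(h_i+h)S_i ,\qquad J>0 .
\end{equation}
The $h_i$ are independent Gaussian variables of mean zero and standard deviation $\sigma$, with density $f$. The field $h$ rises from $-\infty$, and at each value all unstable spins flip before it rises further. The spins that flip at one value of $h$ form an avalanche. We write $m(h)=M^{-1}\sum_iS_i$ and $m_x(h)=\E S_x$, where $\E$ is the disorder average. The descending branch follows by symmetry.

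At a given $h$, the \emph{threshold} $t_i$ is the least $n\in\{0,\dots,z_i\}$ with $h_i+h+(2n-z_i)J\ge0$. If there is none, $t_i=z_i+1$. Thresholds are independent, and
\begin{equation}
p_{i,n}=\Pb(t_i\le n)=\Phi\Big(\frac{h+(2n-z_i)J}{\sigma}\Big),\qquad q_{i,n}=1-p_{i,n},
\end{equation}
where $\Phi$ is the standard normal distribution function. The dynamics is monotone and abelian \cite{sethna93,dss}. The up spins at field $h$ therefore form the smallest set that contains every site $i$ having at least $t_i$ neighbors in it, and this set can be built in any order. The same holds when some spins are pinned down.

For $z_i=3$ we drop the site index and put $\pi_n=p_n-p_{n-1}$. The two main parameters are
\begin{equation}
\epsilon=\Phi(-2J/\sigma),\qquad y=\pi_2/\pi_1 .
\end{equation}
We also write $Y=\max(1,y)$ and $\theta=\min(y,1/y)$. Since $\pi_1=\int_0^{2J}f(J-h+u)\,du$ and $\pi_2=\int_0^{2J}f(J-h-u)\,du$, the number $\ln y$ lies between $0$ and $4J(J-h)/\sigma^2$, and it vanishes only at $h=J$. Hence
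\begin{equation}\label{eq:gauss}
\theta^{-1}\le e^{4J|h-J|/\sigma^2},\qquad p_0\ge\epsilon\ \text{ if } y\le1,\qquad q_2\ge\epsilon\ \text{ if } y\ge1 .
\end{equation}

The graph $GP(N,k)$, with $1\le k<N/2$, has an outer and an inner site for each $i$ modulo $N$, and these two are joined. Outer site $i$ is also joined to outer sites $i\pm1$, and inner site $i$ to inner sites $i\pm k$.

\section{Results}

Below, $c$ and $C$ denote positive constants that depend only on $\sigma$ and $J$, and never on the graph. Let $\mathcal N(s)$ be the number of avalanches of size at least $s$ in the whole sweep, and let $\Delta m_{\max}$ be the largest jump of $m$.

\begin{theorem}\label{th:av}
For every $\sigma>0$ and every graph with $z_i\le3$:

(a) $\E\,\mathcal N(s)\le CM e^{-\epsilon^2s/9}$ for all $s\ge1$.

(b) $0\le d\,\E m/dh\le C$ and $\mathrm{Var}\,m(h)\le C/M$ for all $h$.

(c) If $G$ is connected, then with probability tending to one as $M\to\infty$, uniformly in $G$,
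\[
c\,\frac{\ln M}{M}\le\Delta m_{\max}\le\frac{36}{\epsilon^2}\,\frac{\ln M}{M}.
\]
\end{theorem}

\begin{theorem}\label{th:an}
For each real $h_0$ there are a complex disc $D$ centered at $h_0$ and a constant $C_0$, depending only on $h_0,\sigma,J$, with the following properties. For every graph with $z_i\le3$ and every site $x$, the function $m_x$ is analytic and bounded by $C_0$ on $D$. If the balls of radius $R$ about $x$ in $G$ and about $x'$ in $G'$ are isomorphic as rooted graphs, then $|m_x-m_{x'}|\le C_0e^{-\epsilon^2R/9}$ on $D$.
\end{theorem}

By Montel's theorem, every thermodynamic limit of $\E m(h)$ is then real analytic in $h$. Singularities of all orders are thus excluded.

\begin{theorem}\label{th:bethe}
Let all $z_i=3$, let $m_B$ be the magnetization of the $z=3$ Bethe lattice, and put $a=\frac12-\epsilon>0$. Then
\[
m_B(J)-m_x(J)\ge\frac32\sum_{\text{cycles through }x}a^{\,\text{length}} .
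\]
In particular, $m_B(J)-\E m(J)\ge6a^8$ on every $GP(N,k)$, for every $\sigma$.
\end{theorem}

The idea of the proofs is as follows. A spin influences others only if it flips before at least one of its neighbors. For $z=3$, transmission therefore involves only $\pi_1$ and $\pi_2$, and any two positive numbers begin a geometric progression. For geometric threshold weights, the spins that were already up before an avalanche can be summed out exactly, on any graph. In part of the range $y<1$, such weights describe site-bond percolation with seeds, as in the independent cascade model \cite{kkt}. In general they are not probabilities, so we work with signed weights.

\medskip
\emph{An exact local expansion.}
As in the Bethe lattice calculations \cite{dss,ssd}, fix $h$ and pin one site $x$ down. Fix also a set $B$ of neighbors of $x$. We relax the system by passing signals. They are delivered one at a time, always choosing the first pending one in a fixed ordering of the directed bonds. A down spin $i\ne x$ flips once it has received $t_i$ signals in total. It then sends a signal along each bond on which it has not received one during the current stage. There are two stages.

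\begin{enumerate}
\item The sites $i\neq x$ with $t_i=0$ flip, and the system relaxes. Let $U$ be the set of up spins, and $n_B=|B\cap U|$.
\item The site $x$ sends a signal to each site of $B$, and the system relaxes again. Let $A$ be the set of sites other than $x$ that flip in this stage.
\end{enumerate}

When $B$ contains all neighbors of $x$, we write $n_x=n_B$ and $s_x=1+|A|$. Neither depends on $h_x$. In the unpinned system the up set is $U$ if $t_x>n_x$, and $U\cup A\cup\{x\}$ otherwise.

Call $i$ \emph{passive} if $t_i\ge z_i$ and \emph{active} otherwise. A passive site can flip only after all its neighbors have signaled to it, so it causes no other flip. Let $s^*$ be the number of active sites in $A$. Together with $x$ they form a connected set, which has at most $s^*+3$ outgoing bonds. Every passive site of $A$ is adjacent to this set, so
\begin{equation}\label{eq:core}
s_x\le2s^*+4 .
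\end{equation}

Put $a_i=p_{i,1}-p_{i,0}$ if $z_i\ge2$, and $a_i=0$ if $z_i=1$. With the same $y$ at every site, define auxiliary threshold weights
\begin{equation}
\tilde\pi_{i,0}=p_{i,0},\qquad \tilde\pi_{i,t}=a_iy^{t-1}\quad(1\le t\le z_i).
\end{equation}
Choose $\tilde\pi_{i,z_i+1}$, which may be negative, so that the weights sum to one. They equal the true probabilities for all $t<z_i$. Set
\begin{equation}
\tilde q_{i,n}=\sum_{t>n}\tilde\pi_{i,t},\qquad w_{i,e}=\tilde q_{i,e}+y^ep_{i,0}\qquad(0\le n,e\le z_i).
\end{equation}
Then $w_{i,0}=1$, and $\tilde q_{i,n}=q_{i,n}$ for $n<z_i$. The property we need is
\begin{equation}\label{eq:shift}
\tilde q_{i,n+e-1}=y^e\tilde\pi_{i,n}+\tilde q_{i,n+e}\qquad(n\ge1,\ n+e\le z_i).
\end{equation}

A \emph{cascade} $\omega$ is a history of stage 2 with no reference to thresholds or to $U$. The site $x$ signals to $B$. Whenever a signal reaches a site $i\neq x$ that has not yet flipped in the cascade, the site either flips or declines. If it flips at its $j_i$-th signal, it sends $z_i-j_i$ new signals. Let $A(\omega)$ be the set of sites that flip. For every other $i\ne x$, let $e_i$ be the number of signals it receives. Define
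\begin{equation}\label{eq:Z}
Z_B(\lambda)=\sum_\omega\ \prod_{i\in A(\omega)}\lambda a_iy^{j_i-1}\prod_{i\notin A(\omega)\cup\{x\}}w_{i,e_i}.
\end{equation}
Each term involves only the sites reached by the cascade.

\begin{lemma}\label{le:id}
For $\lambda\ge1$ we have $\E[y^{n_B}\lambda^{s^*}]\le Z_B(\lambda)$, with equality at $\lambda=1$.
\end{lemma}

\begin{proof}
Let $\tilde\E$ denote the finite sum over thresholds with the product of the auxiliary weights. We first show that
\begin{equation}\label{eq:exact}
\tilde\E[y^{n_B}\lambda^{|A|}]=Z_B(\lambda).
\end{equation}
Each threshold configuration produces one cascade, in which the sites of $U$ always decline. Fix a cascade $\omega$, and write $A=A(\omega)$. Let $V'$ be the complement of $A\cup\{x\}$. Let $U'$ be the up set obtained with all of $A\cup\{x\}$ pinned down, and let $n_i$ be the number of neighbors of $i$ in $U'$. These depend only on the thresholds in $V'$.

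The thresholds produce $\omega$ if and only if
\begin{equation}\label{eq:cond}
t_i=n_i+j_i\quad(i\in A),\qquad t_i>n_i+e_i\quad(i\in V'\setminus U'),
\end{equation}
and in that case $U=U'$. Indeed, if they produce $\omega$, then $A$ is down after stage 1 and pinning it changes nothing. So $U=U'$, and (\ref{eq:cond}) restates the flip rule. Conversely, (\ref{eq:cond}) gives $t_i>n_i$ on $A$. Thus $U'$ stays stable when $A$ is released, $U=U'$, and the flip rule reproduces $\omega$ step by step. Signals in $\omega$ come from sites outside $U'$, so $n_i+j_i\le z_i$ and $n_i+e_i\le z_i$.

Summing over the thresholds in $A$ gives the factor $\prod_{i\in A}a_iy^{j_i-1}y^{n_i}$. Each bond from $A$ to $U'$, and each bond from $x$ to $B\cap U'$, carries exactly one signal of $\omega$ into $U'$. Hence
\[
n_B+\sum_{i\in A}n_i=\sum_{i\in U'}e_i .
\]
The contribution of $\omega$ to (\ref{eq:exact}) is therefore $\prod_{i\in A}\lambda a_iy^{j_i-1}$ times
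\begin{equation}\label{eq:outside}
\tilde\E\Big[\prod_{i\in U'}y^{e_i}\prod_{i\in V'\setminus U'}\mathbf 1\{t_i>n_i+e_i\}\Big].
\end{equation}

Expand (\ref{eq:outside}) over the histories of stage 1 on $V'$. A site that flips at its $n$-th signal has weight $y^{e_i}\tilde\pi_{i,n}$, where $n=0$ means that it flips initially. A site that stays down after $n$ signals has weight $\tilde q_{i,n+e_i}$. Give unfinished histories the same product weights. By (\ref{eq:shift}), delivering a signal to a down site splits the weight of a history into two parts with the same sum. So the total weight equals its value before any delivery, which is $\prod_{i\in V'}(y^{e_i}p_{i,0}+\tilde q_{i,e_i})=\prod_{i\in V'}w_{i,e_i}$. This proves (\ref{eq:exact}).

The truncated thresholds $\min(t_i,z_i)$ have the same distribution under $\E$ and $\tilde\E$. They determine $s^*$, because passive sites cause no flips. They determine $n_B$, because a passive neighbor of $x$ cannot flip in stage 1. They also determine the set $K$ of passive sites whose $z_i$-th signal, counting both stages, arrives in stage 2. The passive sites of $A$ are those $i\in K$ with $t_i=z_i$. Summing over $t_i\in\{z_i,z_i+1\}$ at all passive sites gives
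\[
\tilde\E[y^{n_B}\lambda^{|A|}]=\E\Big[y^{n_B}\lambda^{s^*}\prod_{i\in K}\Big(1+(\lambda-1)\frac{\tilde\pi_{i,z_i}}{q_{i,z_i-1}}\Big)\Big].
\]
Since $\tilde\pi_{i,z_i}\ge0$, the lemma follows.
\end{proof}

The factor $w_{i,z_i}$ in (\ref{eq:Z}) can be negative. However, the two choices available at a site's $z_i$-th signal have the same continuation, since the site sends and receives nothing more. We merge them, call the site \emph{exhausted}, and give it the weight
\begin{equation}\label{eq:v}
v_i=\lambda a_iy^{z_i-1}+w_{i,z_i}=(\lambda-1)a_iy^{z_i-1}+q_{i,z_i-1}+y^{z_i}p_{i,0}.
\end{equation}
For $\lambda\ge1$, all factors in the sum over merged cascades are positive.

\medskip
\emph{Convergence of the expansion.}
Put $\delta=\epsilon/2$, $r=1+\delta$, $\Lambda=1+\delta^2$ and $\zeta=rY$. Note that $r^2(1-2\delta)\le1$.

\begin{lemma}\label{le:bound}
$Z_B(\Lambda)\le\zeta^{|B|}$.
\end{lemma}

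\begin{proof}
Define $\varphi_{i,0}=1$ and
\begin{equation}\label{eq:phi}
\varphi_{i,j}=\zeta\varphi_{i,j-1}-\Lambda a_iy^{j-1}\zeta^{z_i-j}\qquad(1\le j\le z_i).
\end{equation}
Suppose for the moment that
\begin{equation}\label{eq:claim}
\varphi_{i,j}\ge w_{i,j}\qquad(1\le j\le z_i).
\end{equation}
Assign to an unfinished merged cascade the product of the following positive factors:
\begin{itemize}
\item $\zeta$ for each pending signal;
\item $\Lambda a_iy^{j-1}$ for each site that flipped at signal $j<z_i$;
\item $v_i$, evaluated at $\lambda=\Lambda$, for each exhausted site;
\item $\varphi_{i,e}$ for each remaining site $i\neq x$, where $e<z_i$ is the number of signals it has declined.
\end{itemize}
The initial product is $\zeta^{|B|}$. Delivering a signal to $x$ or to a flipped site divides the product by $\zeta\geq1$. Delivering the $j$-th signal to an unflipped site, with $j<z_i$, conserves the sum over the two outcomes, by (\ref{eq:phi}). Delivering the $z_i$-th signal replaces $\zeta\varphi_{i,z_i-1}=\Lambda a_iy^{z_i-1}+\varphi_{i,z_i}$ by $v_i$, which is no larger by (\ref{eq:claim}). The sum over finished cascades is thus at most $\zeta^{|B|}$. By (\ref{eq:claim}) again, that sum is at least $Z_B(\Lambda)$.

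It remains to check (\ref{eq:claim}). We omit the index $i$.

For $z_i=1$ we have $\varphi_1=\zeta\ge q_0+yp_0=w_1$.

For $z_i=2$, put $\mu=1-a=p_0+q_1$. Then $\mu\ge2\Phi(-J/\sigma)\ge2\delta$, so $r^2a\le1$. Also $w_1\le Y\mu$ and $w_2\le Y^2\mu-ay$. Using $y\le Y^2$,
\[
\varphi_1-w_1\ge Y(\delta\mu-\delta^2ra)\ge0,\qquad
\varphi_2-w_2\ge Y^2\big[(r^2-1)\mu-\delta^2(r^2+1)a\big]\ge0 .
\]

For $z_i=3$, let $(\alpha,\gamma)=(p_0,q_2)$ if $y\le1$, and $(\alpha,\gamma)=(q_2,p_0)$ if $y>1$. Let $\nu=\max(\pi_1,\pi_2)$. Then $\alpha+\gamma+(1+\theta)\nu=1$, and $\alpha\ge2\delta$ by (\ref{eq:gauss}). In both cases
\[
\frac{w_1}{Y}=\gamma+\theta\alpha+\theta\nu,\qquad \frac{w_2}{Y^2}=\gamma+\theta^2\alpha,\qquad \frac{w_3}{Y^3}=\gamma+\theta^3\alpha-\theta^2\nu,
\]
while (\ref{eq:phi}) gives $\varphi_j/Y^j=r^j\big[1-\Lambda\nu\sum_{l=1}^j\theta^{l-1}r^{3-2l}\big]$. Subtracting,
\begin{equation}\label{eq:diff}
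\frac{\varphi_j-w_j}{Y^j}=\big[(r^j-\theta^j)\alpha-\delta r^{j-1}(r-\theta)\nu\big]+(r^j-1)\gamma-\delta^2\nu K_j,
\end{equation}
where $K_1=r^2$, $K_2=r(r^2+\theta)$ and $K_3=r^2(r^2+\theta)+\theta^2$.

Put $L_1=1$, $L_2=r$ and $L_3=r^2+\theta^2$. We have $r^j-\theta^j\ge(r-\theta)L_j$ and $r^{j-1}\le L_j$. The square bracket in (\ref{eq:diff}) is therefore at least $(r-\theta)(\alpha-\delta)L_j\ge\delta^2L_j$. On the other hand, $\nu(r^2+\theta)\le r^2(1+\theta)\nu\le r^2(1-2\delta)\le1$, so $\nu K_j\le L_j$. Hence (\ref{eq:diff}) is nonnegative.
\end{proof}

\medskip
\emph{Avalanches, susceptibility and the largest jump.}

\begin{proof}[Proof of Theorem \ref{th:av}]
The two lemmas give $\E[y^{n_x}\Lambda^{s^*}]\le r^3Y^3$, and so $\E\Lambda^{s^*}\le r^3\theta^{-3}$. Since $\epsilon<1/2$, we have $r^3\Lambda^2<3$ and $\frac12\ln\Lambda\ge\epsilon^2/9$. Markov's inequality, (\ref{eq:core}) and (\ref{eq:gauss}) now yield
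\begin{equation}\label{eq:tail}
\Pb(s_x\ge s)\le3\,e^{12J|h-J|/\sigma^2}\,e^{-\epsilon^2s/9}.
\end{equation}

Almost surely no two sites change threshold at the same field, so each avalanche has a unique trigger. The site $x$ triggers an avalanche at $h$ exactly when $h_x+h+(2n_x(h)-z_x)J=0$, and its size is then $s_x(h)$. Because $h_x$ is independent of the functions $n_x$ and $s_x$,
\begin{align}
\E\,\mathcal N(s)&=\sum_x\sum_{n=0}^{z_x}\int dh\,f\big((z_x-2n)J-h\big)\,\Pb(n_x=n,\ s_x\ge s),\\
\frac{d\,\E m}{dh}&=\frac2M\sum_x\sum_{n=0}^{z_x}f\big((z_x-2n)J-h\big)\,\E\big[s_x\mathbf 1\{n_x=n\}\big].
\end{align}
The Gaussian decay of $f$ dominates the prefactor in (\ref{eq:tail}). This proves (a) and the bound on the susceptibility.

Given all other fields, $m(h)$ takes two values that differ by $2s_x/M$, with probabilities $p_{x,n_x}$ and $q_{x,n_x}$. The Efron--Stein inequality \cite{efron} bounds the variance of a function of independent variables by the sum of its mean conditional variances in each variable. Thus
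\[
\mathrm{Var}\,m\le\frac4{M^2}\,\Phi\Big(\frac{3J-|h|}{\sigma}\Big)\sum_x\E s_x^2\le\frac CM ,
\]
which completes (b).

The upper bound in (c) follows from (a) with $s=18\epsilon^{-2}\ln M$. For the lower bound, choose greedily at least $M/(3\cdot4^\ell)$ sites at mutual distances greater than $2\ell$. Around each such site $x$ take a connected set $T\ni x$ of $\ell$ sites. Consider the event that
\begin{itemize}
\item $(z_x-1)J<h_x<z_xJ$;
\item $(z_i-2)J<h_i<(z_i-1)J$ at the other sites of $T$;
\item $h_i<-4J$ at the at most $\ell+2$ sites outside $T$ that are adjacent to it.
\end{itemize}
On this event $T$ stays down until $x$ flips at a field in $(0,J)$, and then all of $T$ flips at once. The events for different $x$ are independent, and each has probability at least $\kappa^\ell$ for some $\kappa=\kappa(\sigma/J)>0$. The probability that none occurs is at most $\exp[-M(\kappa/4)^\ell/3]$. This tends to zero when $\ell$ is a small enough multiple of $\ln M$.
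\end{proof}

The order $\epsilon^2$ of the decay rate in (\ref{eq:tail}) is optimal at weak disorder. Deep inside a Cayley tree, the generating function $Q(\xi)$ of the avalanche size in one branch obeys $Q=Q_0+\xi(\pi_1Q^2+2\pi_2P^*Q+\pi_3P^{*2})$ \cite{ssd}. Here $P^*$ is the probability that a spin is up when its parent is pinned down, and $Q_0$ is fixed by $Q(1)=1-P^*$. At $h=J$ we have $P^*=\frac12$ and $\pi_1=\pi_2=a=\frac12-\epsilon$. The branch point then satisfies $\xi[1-4\epsilon^2-(\xi-1)a(a-\pi_3)]=1$. As $\sigma\to0$, this gives the decay rate $\ln\xi\sim16\epsilon^2/3$.

\medskip
\emph{Smoothness of the magnetization curve.}
We adapt the standard passage from exponential tails to analyticity in subcritical percolation \cite{kesten}.

\begin{proof}[Proof of Theorem \ref{th:an}]
For a neighbor $u$ of $x$, let $\eta_u$ be the indicator of $u\in U$. We have $m_x=\E[2p_{x,n_x}-1]$, and $p_{x,n_x}$ is a multilinear polynomial in the $\eta_u$. Substitute $(y-1)\eta_u=y^{\eta_u}-1$ and use Lemma \ref{le:id} at $\lambda=1$. This gives
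\begin{equation}\label{eq:mag}
(y-1)^{z_x}\,m_x(h)=\sum_Bc_B(h)\,Z_B(1),
\end{equation}
where $B$ runs over the subsets of the neighbors of $x$. Each $c_B$ is a polynomial in $y$ and the $p_{x,n}$ that depends only on $z_x$ and $|B|$. On a finite graph $m_x$ is a polynomial in the $p_{i,n}$, hence an entire function of $h$.

The merged cascades at $\lambda=1$ use factors from a fixed finite list: $a_iy^{j-1}$ and $w_{i,j}$ for $1\le j<z_i$, and $v_i$. Each such factor $F$ is analytic near $h_0$ and positive at $h_0$. Choose a closed disc $D$ about $h_0$ on which $y$ is analytic and $|F(h)|\le\Lambda^{1/4}F(h_0)$ for every $F$. Since $y$ is not constant, we may also require $y\neq1$ on the boundary of $D$. Equation (\ref{eq:mag}) extends to $D$.

Let $W_\omega(h)$ be the weight of a merged cascade at $\lambda=1$, and let $b$ be its number of flips with $j_i<z_i$. The cascade has at most $2b+3$ signals, hence at most $2b+3$ factors different from one. By (\ref{eq:v}), its weight at $h_0$ and $\lambda=\Lambda$ is at least $\Lambda^bW_\omega(h_0)$. Lemma \ref{le:bound} then gives, for $h\in D$ and $R\geq0$,
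\begin{equation}\label{eq:rem}
\sum_{\omega:\,b\ge R}|W_\omega(h)|\le\Lambda^{3/4}\sum_{\omega:\,b\ge R}\Lambda^{b/2}W_\omega(h_0)\le\Lambda^{3/4-R/2}\,\zeta(h_0)^3 .
\end{equation}
With $R=0$, Eqs.~(\ref{eq:mag}) and (\ref{eq:rem}) bound $m_x$ on the boundary of $D$. The maximum principle extends the bound to $D$.

Cascades with $b<R$ reach only sites within distance $R$ of $x$. If the balls of radius $R+1$ in two graphs are isomorphic, order their bonds in the same way. These cascades then contribute equally in the two graphs. So (\ref{eq:mag}) and (\ref{eq:rem}) bound $|m_x-m_{x'}|$ by a constant times $\Lambda^{-R/2}$, first on the boundary and then on all of $D$.
\end{proof}

\medskip
\emph{Dependence on $k$ and comparison with the Bethe lattice.}
Theorem \ref{th:an} limits how much the curve of $GP(N,k)$ can depend on $k$. Take two copies of $\mathbb Z^2$, keep the horizontal bonds in one and the vertical bonds in the other, and join corresponding sites. The map $(i,j)\mapsto i+jk \bmod N$ makes this lattice a cover of $GP(N,k)$. If $N>k^2$, no nonzero $(i,j)$ with $|i|+|j|\le k$ maps to zero. Balls of radius $\lfloor(k-1)/2\rfloor$ in the two graphs are then isomorphic. So for $k\le k'$ and $N>k'^2$, the mean curves of $GP(N,k)$ and $GP(N,k')$ differ by $O(e^{-\epsilon^2k/18})$, uniformly on bounded intervals of $h$. The curves therefore converge as $k$ grows, for every $\sigma$. Theorem \ref{th:bethe} shows that their limit is not the Bethe curve.

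\begin{proof}[Proof of Theorem \ref{th:bethe}]
At $h=J$ we have $p_0=\epsilon$, $\pi_1=\pi_2=a$ and $0<\pi_3<a$. Hence
\begin{equation}\label{eq:lin}
p_n=\epsilon+an-(a-\pi_3)\mathbf 1\{n=3\}.
\end{equation}
Let $\Gamma=(x,\dots,v)$ be a self-avoiding walk with at least one step. Let $P(\Gamma)$ be the probability that $v$ is up when all earlier sites of $\Gamma$ are pinned down. Write $\Gamma u$ for the walk extended to a neighbor $u$ of $v$, and set $P(\Gamma u)=0$ if $u$ already lies on $\Gamma$. The predecessor of $v$ is pinned, so only the linear part of (\ref{eq:lin}) matters, and
\[
P(\Gamma)=\epsilon+a\sum_uP(\Gamma u).
\]
The sum is over the two neighbors of $v$ other than its predecessor. Thus $g=\frac12-P$ satisfies $g(\Gamma)=a\sum_ug(\Gamma u)$, with $g=\frac12$ when the walk meets itself. Every walk eventually does so, and therefore $g\ge0$.

Put $P_u=P(x,u)=\E\eta_u$ for the three neighbors $u$ of $x$. Then $P_u\le\frac12$. In the iterated recursion, each cycle of length $\ell$ through $x$ contributes $a^{\ell-1}/2$ in each of its two orientations. Hence
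\begin{equation}\label{eq:def}
\sum_u\big(\tfrac12-P_u\big)\ge\sum_{\text{cycles through }x}a^{\ell-1}.
\end{equation}

The $\eta_u$ are increasing functions of independent fields, so the Harris inequality \cite{harris} gives $\E\prod_u\eta_u\ge\prod_uP_u$. By (\ref{eq:lin}),
\[
\Pb(S_x=1)\le\epsilon+a\sum_uP_u-(a-\pi_3)\prod_uP_u .
\]
On the Bethe lattice equality holds, with all $P_u=\epsilon/(1-2a)=\frac12$ \cite{dss}. On $[0,\frac12]^3$, each partial derivative of the right side is at least $3a/4$. Together with (\ref{eq:def}) and $m_x=2\Pb(S_x=1)-1$, this proves the first claim.

For $k\ge2$, the outer and inner sites with labels $i$, $i+1$, $i+k$, $i+k+1$ form a cycle of length eight. Each site lies on four of these cycles, which gives $6a^8$. For $k=1$ each site lies on two squares, and $3a^4>6a^8$.
\end{proof}

The lower bound $6a^8$ decays as $\sigma^{-8}$ at large $\sigma$. It is therefore compatible with the close agreement seen in Ref.~\cite{dbt}, but it rules out exact agreement at any finite $\sigma$.

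\medskip
\emph{Directed graphs and other distributions.}
Call a site \emph{responsive} if $1\le t_i\le z_i$. Every site of an avalanche other than the trigger is responsive.

In either directed version of $GP(N,k)$ \cite{dbt}, the spokes transmit from one layer to the other only, and $z_i$ counts the inputs of site $i$. Sites are responsive independently, with probability at most $1-2\Phi(-3J/\sigma)<1$. Each layer is a union of cycles. Explore a run of responsive sites in both directions from a starting site, stopping at sites already examined. Whatever was examined before, the number of sites added is stochastically dominated by a variable $X$ equal to one plus two independent geometric variables. An avalanche uses at most one run in the transmitting layer, and one run in the other layer for each site of that run. So $s_x$ is dominated by $X_0+X_1+\dots+X_{X_0}$, with independent copies $X_l$ of $X$. This sum has an exponential tail, uniformly in $h$, $N$ and $k$. Parts (a) and (b) of Theorem \ref{th:av} and the upper bound in (c) follow as before, with different constants.

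Theorem \ref{th:av} also holds, with different constants, for any bounded, continuous, strictly positive density $f$. On a bounded interval of fields, the quantities $\alpha$, $\mu$ and $\theta$ have positive lower bounds, so Lemmas \ref{le:id} and \ref{le:bound} apply with some $\delta>0$. Outside a large enough interval, each site is responsive with probability at most $1/4$. The avalanche is then dominated by a branching process in which each site after the trigger has at most two offspring, and at most $1/2$ on average. This again gives an exponential tail.

\section{Conclusion}

We have proved that the zero-temperature RFIM, driven from saturation, has neither a macroscopic jump nor a critical point on any graph with $z\le3$. The avalanche cutoff is at most of order $\Phi(-2J/\sigma)^{-2}$. This scale grows very quickly as $\sigma\to0$, so weakly disordered finite samples can still show system-wide avalanches.

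Ref.~\cite{dbt} related the absence of criticality on $GP(N,k)$ partly to its small girth and poor expansion. Neither property is needed, since the bounds here depend on the graph only through its maximum coordination number. Loops do shift the magnetization curve, as Theorem \ref{th:bethe} shows, but they cannot make it singular.

At $z=4$ the argument stops, because $\pi_1,\pi_2,\pi_3$ need not be in geometric progression. There the geometry does matter: the Bethe lattice has a jump \cite{dss} and strips do not \cite{ladder}. Which graphs with $z\ge4$ show critical hysteresis remains open.

\section*{Data Availability}
This work is analytical, and no data were generated.

\end{document}
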